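\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathbb L}
\newcommand{\V}{\mathbf V}
\newcommand{\D}{\mathsf D}
\newcommand{\Ss}{\mathsf S}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1. }}

\title{Optimal rates of convergence in the bending theory for prestrained microheterogeneous plates with arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

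\begin{abstract}
The homogenized bending energy of a prestrained periodic plate depends on the ratio $\gamma$ of thickness to period. Rates of convergence as $\gamma\to\infty$ were known under an orthotropy assumption. We remove this assumption and also treat $\gamma\to0$. For $C^s$ coefficients, the effective stiffness, the effective prestrain and the residual energy converge at both ends with rate $\delta^{2s}$, $\delta|\log\delta|$ or $\delta$, according as $s<\frac12$, $s=\frac12$ or $s>\frac12$. Here $\delta=\min\{\gamma,1/\gamma\}$. Each of these rates is optimal. As $\gamma\to\infty$, the rate $1/\gamma$ also holds for laminates and for generic smooth inclusions. We also compute the first-order correction.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

A thin composite plate has two small lengths, its thickness $h$ and the period $\epsilon$ of its microstructure. Its effective behavior depends on $\gamma=\lim h/\epsilon$. In linear elasticity this goes back to Caillerie \cite{Cai} and to Kohn and Vogelius \cite{KV}. For nonlinear bending, the limit model was derived in \cite{HNV} without prestrain and in \cite{BNPS} with prestrain, building on \cite{FJM}.

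B\"ohnlein, Bouck, Neukamm, Padilla-Garza and Richter \cite{BBNPR} proved that the coefficients of this model are continuous in $\gamma\in[0,\infty]$, adapting arguments of \cite{NV}. They showed that $\gamma=\infty$ corresponds to homogenization followed by dimension reduction. They also proved rates as $\gamma\to\infty$ for elastic laws that they call \emph{orthotropic}, meaning that in-plane and transverse strains do not interact. For an isotropic material this forces the Lam\'e parameter $\lambda$ to vanish. For other laws they obtain one-sided bounds on the stiffness and numerical evidence, and they leave the existence of a rate open \cite[Section 5]{BBNPR}. They give no rate for $\gamma\to0$.

We determine the optimal rates at both ends, with no symmetry assumption. The test functions in \cite{BBNPR} are displacements, and they give upper bounds. We also test with equilibrated stresses, in the spirit of the two-energies principle of Prager and Synge \cite{PS}. That principle has long been used to justify Kirchhoff's plate model \cite{Mor,BSS}. Without orthotropy there remains a first-order term of indefinite sign. As $\gamma\to\infty$ it is a Riemann--Stieltjes sum, which we estimate by Young's argument \cite{You}. Boundary layers contribute at the same order, as they do in classical homogenization \cite{MV}. For related scalar singular perturbation problems see \cite{MO} and its references.

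\subsection{The three-dimensional model}

Let $S\subset\R^2$ be the midsurface, $I=(-\frac12,\frac12)$, $\Y=\R^2/\mathbb Z^2$ and $\Box=I\times\Y$. As $h,\epsilon\to0$ with $h/\epsilon\to\gamma\in(0,\infty)$, the energies
\[
\frac1{h^2}\int_{S\times I}W\Big(x,\tfrac{x'}\epsilon,\nabla_hv\,\big(\Id+hB(x,\tfrac{x'}\epsilon)\big)^{-1}\Big)\dd x
\]
$\Gamma$-converge, under the hypotheses of \cite{BNPS}, to the functional
\[
\mathcal E^\gamma_{\hom}(v)=\int_SQ^\gamma_\eff\big(x',\mathrm{II}_v-B^\gamma_\eff(x')\big)+R^\gamma(x')\dd x'
\]
on $W^{2,2}$ isometries. The stiffness $Q^\gamma_\eff$, the effective prestrain $B^\gamma_\eff$ and the residual energy density $R^\gamma$ are defined for all $\gamma\in[0,\infty]$ in Section~\ref{S:eff}. They depend only on $B$ and on the quadratic term $Q(X)=\LL\sym X:\sym X$ of $W$ at the identity.

We fix $x'$, suppress it, and write $t=x_3$. Our standing assumptions are that $B\in L^2(\Box;\R^{3\times3}_{\sym})$ and that $\LL=\LL(t,y)$ is measurable and symmetric, with
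\[
\alpha|X|^2\le\LL X:X\le\beta|X|^2\qquad(X\in\R^{3\times3}_{\sym}),\qquad0<\alpha\le\beta .
\]
Let $\iota:\R^{2\times2}\to\R^{3\times3}$ be extension by zero. A \emph{datum} is a field $H=\iota(tG)+cB$ with $G\in\R^{2\times2}_{\sym}$, $c\in\R$ and $|G|+|c|\le1$. Its relaxed strain is denoted by $E^\gamma H$ and its relaxed energy by $a^\gamma(H)$; see Section~\ref{S:eff}. We estimate
\begin{align*}
\D(\gamma,\bar\gamma)&=\max_{|G|=1}|Q^\gamma_\eff(G)-Q^{\bar\gamma}_\eff(G)|+|B^\gamma_\eff-B^{\bar\gamma}_\eff|+|R^\gamma-R^{\bar\gamma}|,\\
\Ss(\gamma,\bar\gamma)&=\sup_{H\text{ datum}}\|E^\gamma H-E^{\bar\gamma}H\|_{L^2(\Box)} .
\end{align*}
We put $\delta=1/\gamma$ if $\bar\gamma=\infty$ and $\delta=\gamma$ if $\bar\gamma=0$, and we always assume $\delta\le1$. The rate function is
\[
r_s(\delta)=\begin{cases}\delta^{2s}&0<s<\frac12,\\ \delta(1+|\log\delta|)&s=\frac12,\\ \delta&\frac12<s\le1.\end{cases}
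\]
Constants $C$, and those implicit in $\lesssim$, depend only on $\alpha$, $\beta$, $\|B\|_{L^2}$ and the quantities in the hypotheses. If these are uniform in $x'$, a bound on $\D$ integrates to the same bound on $|\mathcal E^\gamma_{\hom}(v)-\mathcal E^{\bar\gamma}_{\hom}(v)|/(1+\|\mathrm{II}_v\|_{L^2}^2)$.

\subsection{Rate of convergence for $\gamma\to\infty$}

A map $u$ from $\bar I$ to a Banach space has \emph{finite $1/s$-variation} if $\sum_j\|u(t_j)-u(t_{j-1})\|^{1/s}$ is bounded over all partitions of $\bar I$. This includes piecewise $C^s$ maps. For $s=1$ it includes step functions, that is, laminates.

\begin{theorem}\label{T:inf}
Let $s\in(0,1]$. Suppose that $t\mapsto\LL(t,\cdot)\in L^\infty(\Y)$ and $t\mapsto B(t,\cdot)\in L^2(\Y)$ have finite $1/s$-variation. Then for $\gamma\ge1$,
\[
\D(\gamma,\infty)\le Cr_s(1/\gamma),\qquad\Ss(\gamma,\infty)\le C\gamma^{-\min\{s,1/2\}} .
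\]
If $B$ is only square integrable, then still $|B^\gamma_\eff-B^\infty_\eff|\le C\gamma^{-\min\{s,1/2\}}$.
\end{theorem}

The table compares this with \cite[Theorems 1.5 and 1.8, Remark 1.7]{BBNPR}, for a prestrain as regular as $\LL$.
\begin{center}
\begin{tabular}{ll|ccc}
&&$Q_\eff$&$B_\eff$&$R$\\\hline
\cite{BBNPR}&orthotropic, $C^s$&$\gamma^{-2s}$&$\gamma^{-s}$&$\gamma^{-s}$\\
\cite{BBNPR}&orthotropic laminate&$\gamma^{-1}$&$\gamma^{-1/2}$&$\gamma^{-1/2}$\\
\cite{BBNPR}&general, $C^s$, $s>\frac12$&$\gamma^{-s(2s-1)}$, one-sided&--&--\\\hline
Theorem \ref{T:inf}&general, $C^s$&$r_s(1/\gamma)$&$r_s(1/\gamma)$&$r_s(1/\gamma)$\\
Theorem \ref{T:inf}&general laminate&$\gamma^{-1}$&$\gamma^{-1}$&$\gamma^{-1}$
\end{tabular}
\end{center}
For $s<1$ and for laminates, the last two columns improve even in the orthotropic case. (The bounds of \cite{BBNPR} on $B_\eff$ need no regularity of $B$.) For $s\ge\frac12$ the orthotropic rate $\gamma^{-2s}$ is false in general, by Theorem~\ref{T:opt} below.

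Theorem~\ref{T:inf} does not apply when a material interface moves with $t$, as it does for a spherical inclusion. The next result covers this case. By \emph{layers} we mean the intervals $I_i=(\tau_{i-1},\tau_i)$ of a partition $-\frac12=\tau_0<\dots<\tau_m=\frac12$.

\begin{theorem}\label{T:move}
Let $B$ be bounded. Suppose that there are layers $I_i$ and a vector field $v:\Box\to\R^2$ with the following properties.
\begin{itemize}
\item[(i)] $v\in L^\infty_{\rm loc}(I_i;W^{1,\infty}(\Y))$ for each $i$, and for every $q<\infty$ there is $p>1$ with $v\in L^p(I;W^{1,q}(\Y))$.
\item[(ii)] The flow $\Phi_{t,t'}$ of $v$ from time $t$ to time $t'$ satisfies
\[
\big\|(\LL,B)(t',\Phi_{t,t'}(\cdot))-(\LL,B)(t,\cdot)\big\|_{L^\infty(\Y)}\le C|t-t'|\qquad(t,t'\in I_i).
\]
\end{itemize}
Then $\D(\gamma,\infty)\le C\gamma^{-1}$ and $\Ss(\gamma,\infty)\le C\gamma^{-1/2}$ for $\gamma\ge1$.

In particular, this holds if $\LL$ and $B$ are constant on each component of $\{F\ne0\}$, where $F\in C^2(\bar\Box)$ is such that $\partial_tF\neq0$ and $\nabla_y^2F$ is invertible wherever $F=0$ and $\nabla_yF=0$. It also holds for $F=F(t,y_1)$, with $\partial_{y_1}^2F$ in place of $\nabla^2_yF$.
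\end{theorem}

Thus ellipsoids and round in-plane fibers are covered, for any contrast. So are inclined prisms with an arbitrary measurable cross-section, for which $v$ is constant. Both theorems are proved in Section~\ref{S:inf}.

\subsection{Rate of convergence for $\gamma\to0$}

At this end it is the regularity in $y$ that matters. We write $X_z=X(t,y+z)$. We call $\LL$ \emph{monoclinic} if $Q(t,y,PXP)=Q(t,y,X)$ for $P=\operatorname{diag}(1,1,-1)$. Isotropic laws are monoclinic.

\begin{theorem}\label{T:zero}
Let $\gamma\le1$.
\begin{itemize}
\item[(a)] If $\|\LL_z-\LL\|_{L^\infty}+\|B_z-B\|_{L^2}\le C|z|^s$ for some $s\in(0,1]$ and all $z\in\R^2$, then
\[
\D(\gamma,0)\le Cr_s(\gamma),\qquad\Ss(\gamma,0)\le C\gamma^s .
\]
\item[(b)] If in addition $\LL$ is monoclinic and $B_{13}=B_{23}=0$, then $\D(\gamma,0)\le C\gamma^{2s}$.
\item[(c)] If $\LL$ and $B$ are independent of $y$ on each of finitely many strips $\{c_{i-1}<y_1<c_i\}$ that partition $\Y$, then $\D(\gamma,0)\le C\gamma$ and $\Ss(\gamma,0)\le C\gamma^{1/2}$.
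\end{itemize}
\end{theorem}

The following result needs little or no regularity.

\begin{theorem}\label{T:rough}
\begin{itemize}
\item[(a)] Under the standing assumptions alone, $Q^\gamma_\eff$, $B^\gamma_\eff$ and $R^\gamma$ are real analytic in $\gamma\in(0,\infty)$, and $(\D+\Ss)(\gamma,\bar\gamma)\le C|\log(\gamma/\bar\gamma)|$ for all $\gamma,\bar\gamma\in(0,\infty)$.
\item[(b)] There is $\theta>0$, depending only on $\beta/\alpha$, such that $(\D+\Ss)(\gamma,\bar\gamma)\le C\delta^\theta$ for $\bar\gamma\in\{0,\infty\}$ whenever $\LL,B\in BV\cap L^\infty(\Box)$.
\end{itemize}
\end{theorem}

The proofs of these two theorems are in Section~\ref{S:zero}.

\subsection{The first-order correction}

For $s>\frac12$ we can identify the coefficient of $\delta$. At $\bar\gamma=\infty$, write
\[
E^\infty H=H+\iota(M)+\sym(\nabla'\varphi\,|\,d),\qquad\int_\Y\varphi(t,y)\dd y=0,\qquad f=(\LL E^\infty H)e_3 .
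\]
Given layers, attach to $\tau_i$ the half-cylinder $Z^-=(-\infty,0)\times\Y$ if $i>0$ and the half-cylinder $Z^+=(0,\infty)\times\Y$ if $i<m$. With sums over the half-cylinders that are present, set
\begin{equation}\label{E:J}
\mathcal J_i=\inf_{u^\pm}\sum_\pm\Big(\int_{Z^\pm}Q(\tau_i^\pm,y,\nabla u^\pm)\dd z\dd y\mp2\int_\Y f(\tau_i^\pm,y)\cdot u^\pm(0,y)\dd y\Big).
\end{equation}
Here $\tau_i^\pm$ indicates one-sided limits, and $u^\pm:Z^\pm\to\R^3$ has $\nabla u^\pm=(\nabla_yu^\pm|\partial_zu^\pm)\in L^2$. For $0<i<m$ we require $u^+-u^-=\varphi(\tau_i^-)-\varphi(\tau_i^+)$ at $z=0$.

\begin{theorem}\label{T:first}
Let $s\in(\frac12,1]$ and let $H$ be a datum.
\begin{itemize}
\item[(a)] If $\LL\in C^s(\bar I_i;L^\infty(\Y))$ and $B\in C^s(\bar I_i;L^2(\Y))$ on each layer, then
\[
\lim_{\gamma\to\infty}\gamma\big(a^\gamma(H)-a^\infty(H)\big)=2\sum_{i=1}^m\int_{I_i}(f,\mathrm d\varphi)_{L^2(\Y)}+\sum_{i=0}^m\mathcal J_i ,
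\]
where the integrals are Riemann--Stieltjes integrals.
\item[(b)] Under the hypothesis of Theorem~\ref{T:zero}(a), $a^\gamma(H)=a^0(H)+2\gamma P_0+O(\gamma^{2s})$, with $P_0$ given by \eqref{E:P}.
\end{itemize}
\end{theorem}

The effective quantities are smooth functions of finitely many values $a^\gamma(H)$, so they inherit these expansions. The proof is in Section~\ref{S:first}.

\subsection{Examples}

\begin{theorem}[Optimality]\label{T:opt}
Let $\bar\gamma\in\{0,\infty\}$.
\begin{itemize}
\item[(a)] Let $s\in(0,1]$. For each of the three terms in $\D(\gamma,\bar\gamma)$ there are $\LL,B\in C^s(\bar\Box)$ and $c>0$ such that this term is at least $c\,r_s(\delta)$ for all small $\delta$.
\item[(b)] For every positive function with $\vartheta(\delta)\to0$ as $\delta\to0$, there are $\LL\in C(\bar\Box)$ and $G$ such that $\limsup_{\delta\to0}|Q^\gamma_\eff(G)-Q^{\bar\gamma}_\eff(G)|/\vartheta(\delta)=\infty$.
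\end{itemize}
In all these examples $\beta/\alpha$ can be taken arbitrarily close to $1$.
\end{theorem}

The rate $1/\gamma$ is already attained by ordinary isotropic laminates.

\begin{proposition}\label{P:iso}
Let $\LL$ be independent of $t$, and let $f$ belong to $H=\iota(tG)$.
\begin{itemize}
\item[(a)] If $f=0$, then $0\le Q^\gamma_\eff(G)-Q^\infty_\eff(G)\le C\gamma^{-2}$.
\item[(b)] If $f\ne0$, then $Q^\gamma_\eff(G)=Q^\infty_\eff(G)-c/\gamma+o(1/\gamma)$ for some $c>0$, and $\|E^\gamma H-E^\infty H\|_{L^2}$ is of exact order $\gamma^{-1/2}$.
\end{itemize}
Case (b) occurs for $Q=2\mu(y_1)|\sym X|^2+\lambda(y_1)(\operatorname{tr}X)^2$ and $G=e_1\otimes e_1$, unless $\lambda/(\mu(\lambda+\mu))$ is constant.
\end{proposition}

So the inequality $Q^\infty_\eff\le Q^\gamma_\eff$, valid for orthotropic laws, is reversed here. The decay $\gamma^{-2}$ observed numerically for a wood bilayer in \cite[Section 1.4.2]{BBNPR} does not hold for general laws. Theorem~\ref{T:inf} gives the rate $\gamma^{-1}$ for that bilayer. Proposition~\ref{P:iso} is proved in Section~\ref{S:first} and Theorem~\ref{T:opt} in Section~\ref{S:opt}.

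We do not determine the best exponent in Theorem~\ref{T:rough}(b). Nor do we address the derivation of a bending theory for $h\simeq\epsilon^2$, which is a separate open problem \cite{Vel,BBNPR}.

\section{Introduction of the effective quantities}\label{S:eff}

Let $\mathbf H=L^2(\Box;\R^{3\times3}_{\sym})$, with the standard product $\langle\cdot,\cdot\rangle$, and let $\|X\|_\LL^2=\langle\LL X,X\rangle$. An unadorned norm is an $L^2$ norm. Write $\nabla'=\nabla_y$ and $\nabla_\gamma=(\nabla'|\gamma^{-1}\partial_t)$. The relaxation spaces of \cite{NV,BBNPR} are the closed subspaces
\begin{align*}
\V^0&=\{\iota(M+\sym\nabla'\varphi+t\nabla'^2\zeta)+\sym(g\otimes e_3):\varphi\in H^1(\Y;\R^2),\ \zeta\in H^2(\Y),\ g\in L^2(\Box;\R^3)\},\\
\V^\gamma&=\{\iota(M)+\sym\nabla_\gamma\psi:\psi\in H^1(\Box;\R^3)\}\qquad(0<\gamma<\infty),\\
\V^\infty&=\{\iota(M)+\sym(\nabla'\varphi\,|\,d):\varphi\in L^2(I;H^1(\Y;\R^3)),\ d\in L^2(I;\R^3)\},
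\end{align*}
where $M$ ranges over $\R^{2\times2}_{\sym}$. For $H\in\mathbf H$, the \emph{corrector} $\chi^\gamma\in\V^\gamma$ minimizes $\|H+\chi^\gamma\|_\LL$. The relaxed strain is $e^\gamma=E^\gamma H=H+\chi^\gamma$, and the stress $\sigma^\gamma=\LL e^\gamma$ is orthogonal to $\V^\gamma$. Put
\[
a^\gamma(H,H')=\langle\LL E^\gamma H,E^\gamma H'\rangle=\langle\LL E^\gamma H,H'\rangle,\qquad a^\gamma(H)=a^\gamma(H,H).
\]
The effective quantities are determined by the identities
\[
Q^\gamma_\eff(G)=a^\gamma(\iota(tG)),\qquad a^\gamma(\iota(tG)-B)=Q^\gamma_\eff(G-B^\gamma_\eff)+R^\gamma\qquad(G\in\R^{2\times2}_{\sym}).
\]
They agree with those of \cite[Section 2]{BBNPR}, where $\mathcal I^\gamma_{\rm res}=\int_SR^\gamma$. In particular,
\begin{equation}\label{E:Beff}
a^\gamma\big(\iota(tG),\iota(tB^\gamma_\eff)\big)=a^\gamma(\iota(tG),B)\qquad\text{for all }G.
\end{equation}
Since $\iota(tG)\perp\V^\gamma$ for every $\gamma\in[0,\infty]$, we have $Q^\gamma_\eff(G)\ge\frac\alpha{12}|G|^2$. By polarization it follows that
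\begin{equation}\label{E:red}
\D(\gamma,\bar\gamma)\lesssim\sup_{H\text{ datum}}|a^\gamma(H)-a^{\bar\gamma}(H)|\lesssim\Ss(\gamma,\bar\gamma).
\end{equation}

From now on $H$ is a fixed datum, and $e,\chi,\sigma$ are its fields at $\bar\gamma$. All our estimates rest on the next lemma, in which
\[
\rho_\gamma=\sup\{\langle\sigma,w\rangle:w\in\V^\gamma,\ \|w\|\le1\}=\operatorname{dist}\big(\sigma,(\V^\gamma)^\perp\big).
\]

\begin{lemma}[Comparison]\label{L:comp}
We have $\rho_\gamma\le\beta\|e^\gamma-e\|$. For every $\tilde\chi\in\V^\gamma$,
\begin{gather}
a^\gamma(H)-a^{\bar\gamma}(H)=2\langle\sigma,\tilde\chi\rangle+\|\tilde\chi-\chi\|_\LL^2-\|\tilde\chi-\chi^\gamma\|_\LL^2,\label{E:id}\\
\|e^\gamma-e\|^2+\big|a^\gamma(H)-a^{\bar\gamma}(H)-2\langle\sigma,\tilde\chi\rangle\big|+|\langle\sigma,\chi^\gamma-\tilde\chi\rangle|\lesssim\|\tilde\chi-\chi\|^2+\rho_\gamma^2.\label{E:comp}
\end{gather}
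\end{lemma}

\begin{proof}
The first claim holds because $\sigma^\gamma\perp\V^\gamma$. For \eqref{E:id}, expand $\|H+\tilde\chi\|_\LL^2$ once around $e$ and once around $e^\gamma$, and use $\langle\sigma,\chi\rangle=0$. Next, $w=\chi^\gamma-\tilde\chi\in\V^\gamma$ satisfies $\LL w=\sigma^\gamma-\sigma-\LL(\tilde\chi-\chi)$. Testing with $w$ gives $\alpha\|w\|\le\rho_\gamma+\beta\|\tilde\chi-\chi\|$. This, \eqref{E:id} and $|\langle\sigma,w\rangle|\le\rho_\gamma\|w\|$ imply \eqref{E:comp}.
\end{proof}

We need three standard facts, whose proofs are in Appendix~\ref{S:app}. Write $\psi^\circ=\psi-\int_\Y\psi\dd y$, and let $\Lambda=(-\Delta_y)^{1/2}$ act on functions with mean zero in $y$.

\begin{lemma}[Korn]\label{L:korn}
Let $\delta=1/\gamma\le1$ and let $J\subset I$ be an interval of length at least $\delta$. For $w=\iota(M)+\sym\nabla_\gamma\psi$, with unadorned norms taken over $J\times\Y$,
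\[
|J||M|^2+\|\nabla_\gamma\psi\|^2+\|\psi^\circ\|^2+\delta\sup_{t\in\bar J}\|\Lambda^{1/2}\psi^\circ(t)\|^2_{L^2(\Y)}\le C\|w\|^2
\]
with an absolute constant $C$.
\end{lemma}

\begin{lemma}[Meyers]\label{L:mey}
There is $q_*\in(2,\infty)$, depending only on $\beta/\alpha$, with the following property. If $H$ is bounded, then $\|E^0H\|_{L^{q_*}(\Box)}\lesssim\|H\|_{L^\infty}$. Moreover, the solution of the slice problem \eqref{E:slice} below satisfies
\[
\|e(t)\|_{L^{q_*}(\Y)}+\|\nabla'\varphi(t)\|_{L^{q_*}(\Y)}\lesssim\|H\|_{L^\infty}\qquad\text{uniformly in }t.
\]
\end{lemma}

\begin{lemma}[Translations]\label{L:shift}
Let $X_z$ denote translation in $y$ if $\bar\gamma=0$, and translation in $t$ modulo $1$ if $\bar\gamma=\infty$. Then
\[
\|\chi_z-\chi\|+\|\sigma_z-\sigma\|\lesssim\|H_z-H\|+\|(\LL_z-\LL)e\| .
\]
\end{lemma}

\section{Proof of Theorems \ref{T:inf} and \ref{T:move}}\label{S:inf}

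Here $\bar\gamma=\infty$ and $\delta=1/\gamma$. Write $\chi=\iota(M)+\sym(\nabla'\varphi|d)$ with $\varphi=\varphi^\circ$, and $f=\sigma e_3$. We have $|M|\lesssim\|H\|$. For a.e.\ $t$, the pair $(\varphi(t),d(t))$ solves the \emph{slice problem}
\begin{equation}\label{E:slice}
\int_\Y\LL(t)\big(H(t)+\iota(M)+\sym(\nabla'\varphi(t)|d(t))\big):\sym(\nabla'\eta|b)\dd y=0
\end{equation}
for all $\eta\in H^1(\Y;\R^3)$ and $b\in\R^3$. This problem is coercive, because
\begin{equation}\label{E:sk}
\|\nabla'\eta\|^2+|b|^2\le2\|\sym(\nabla'\eta|b)\|^2\qquad\text{on }\Y.
\end{equation}
We use it to define $\varphi(t)$, $d(t)$, $e(t)$ and $f(t)$ at every $t$ where $\LL(t)$ and $H(t)$ are given. Taking $\eta=0$ shows that $f=f^\circ$. Since $\sigma\perp\V^\infty$,
\begin{equation}\label{E:pair}
\langle\sigma,\iota(M')+\sym\nabla_\gamma\psi\rangle=\delta\int_\Box f\cdot\partial_t\psi=\delta\int_\Box f\cdot\partial_t\psi^\circ .
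\end{equation}

\begin{lemma}\label{L:crit}
Let $\tilde\varphi\in H^1(\Box;\R^3)$, and let $\tilde f=\tilde f^\circ$ satisfy $\Lambda^{-1}\tilde f\in H^1(\Box;\R^3)$. Put
\[
\mathcal R=\|\nabla'(\tilde\varphi-\varphi)\|^2+\delta^2\|\partial_t\tilde\varphi\|^2+\|\tilde f-f\|^2+\delta^2\|\Lambda^{-1}\partial_t\tilde f\|^2+\delta\sum_\pm\|\Lambda^{-1/2}\tilde f(\pm\tfrac12)\|^2 .
\]
Then
\[
\|e^\gamma-e\|^2+\Big|a^\gamma(H)-a^\infty(H)-2\delta\int_\Box f\cdot\partial_t\tilde\varphi\Big|\lesssim\mathcal R .
\]
\end{lemma}

\begin{proof}
The field $\tilde\chi=\iota(M)+\sym(\nabla'\tilde\varphi\,|\,\delta\partial_t\tilde\varphi+d)$ lies in $\V^\gamma$: take $\psi=\tilde\varphi+\gamma\int_0^td$. It satisfies $\|\tilde\chi-\chi\|^2\le\mathcal R$ and $\langle\sigma,\tilde\chi\rangle=\delta\int f\cdot\partial_t\tilde\varphi$. For $w=\iota(M')+\sym\nabla_\gamma\psi$, \eqref{E:pair} and an integration by parts give
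\[
\langle\sigma,w\rangle=\int_\Box(f-\tilde f)\cdot\delta\partial_t\psi^\circ-\delta\int_\Box\Lambda^{-1}\partial_t\tilde f\cdot\Lambda\psi^\circ+\delta\Big[\int_\Y\Lambda^{-1/2}\tilde f\cdot\Lambda^{1/2}\psi^\circ\Big]_{t=-1/2}^{t=1/2}.
\]
Hence $\rho_\gamma^2\lesssim\mathcal R$ by Lemma~\ref{L:korn}. Now apply \eqref{E:comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inf}]
\step1 Regularity of the slices. Subtract the equations \eqref{E:slice} at $t$ and $t'$, and test with the difference of the solutions. By \eqref{E:sk},
\begin{equation}\label{E:diff}
\|\varphi(t)-\varphi(t')\|_{H^1}+\|f(t)-f(t')\|\lesssim\|H(t)-H(t')\|+\|\LL(t)-\LL(t')\|_{L^\infty}\sup_{t''}\|H(t'')\| .
\end{equation}
So $u=(\varphi,f)$ is bounded in $H^1(\Y)\times L^2(\Y)$ and has finite $1/s$-variation there.

\step2 The remainder. Let $N=\lceil\gamma\rceil$ and $t_j=-\frac12+j/N$. Let $o_j$ be the oscillation of $u$ on $[t_{j-1},t_j]$. Then $\sum o_j^{1/s}\lesssim1$. By H\"older's inequality if $s\le\frac12$, and by $\ell^{1/s}\subset\ell^2$ otherwise,
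\begin{equation}\label{E:osc}
\sum_jo_j^2\lesssim\max\{1,N^{1-2s}\}.
\end{equation}
Let $(\tilde\varphi,\tilde f)$ be the piecewise affine interpolant of $u$ at the points $t_j$. Then
\[
\mathcal R\lesssim\delta\sum_jo_j^2+\delta\lesssim\delta^{2\min\{s,1/2\}}\lesssim r_s(\delta).
\]
Lemma~\ref{L:crit} now gives the bound on $\Ss$. Applying this bound with $B=0$ and using \eqref{E:Beff} gives the last claim of the theorem.

\step3 The first-order term. Replacing the mean of $f$ on $[t_{j-1},t_j]$ by $f(t_{j-1})$, we get
\[
\int_\Box f\cdot\partial_t\tilde\varphi=\sum_{j=1}^N\big(f(t_{j-1}),\varphi(t_j)-\varphi(t_{j-1})\big)+O\Big(\sum_jo_j^2\Big).
\]
Following Young \cite{You}, we remove the interior points of the partition one at a time. Suppose $n$ of them are left. By the variation bound, one of them, say $t'$ with neighbors $t<t'<t''$, satisfies $\|u(t')-u(t)\|+\|u(t'')-u(t')\|\lesssim n^{-s}$. Removing it changes the Riemann--Stieltjes sum by
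\[
\big|\big(f(t')-f(t),\varphi(t'')-\varphi(t')\big)\big|\lesssim n^{-2s}.
\]
When no interior point is left, the sum is $O(1)$. Together with \eqref{E:osc} this yields
\[
\delta\Big|\int_\Box f\cdot\partial_t\tilde\varphi\Big|\lesssim\delta\sum_{n=1}^Nn^{-2s}\lesssim r_s(\delta).
\]
Lemma~\ref{L:crit} and \eqref{E:red} complete the proof.
\end{proof}

\begin{remark}\label{R:ortho}
If $f=0$, then $\sigma\perp\V^\gamma$, and \eqref{E:id} with $\tilde\chi=\chi^\gamma$ gives $a^\gamma(H)-a^\infty(H)=\|e^\gamma-e\|_\LL^2$. For $C^s$ data, Step 2 with $\tilde f=0$ bounds this by $C\gamma^{-2s}$. Orthotropy implies $f=0$ for $H=\iota(tG)$, so we recover the bounds of \cite[Theorem 1.5(a),(b)]{BBNPR}.
\end{remark}

When interfaces move, $u$ is no longer regular in $t$ with values in $H^1\times L^2$. It is regular with values in $L^2\times H^{-1}$, and the next lemma shows that this is enough. We use de Simon's theorem \cite{dS}: if $A\ge0$ is self-adjoint on a Hilbert space $X$ and $1<p<\infty$, then the solution of $u'+Au=g$, $u(0)=0$, satisfies $\|Au\|_{L^p(\R_+;X)}\le C\|g\|_{L^p(\R_+;X)}$. By scaling, $C$ does not change when $A$ is replaced by $A/\delta$.

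\begin{lemma}\label{L:smooth}
Let $1<p\le2$. Let $U=U^\circ$ belong to $L^\infty(I;H^1(\Y))$, and to $W^{1,p}(I_i;L^2(\Y))$ on each layer. Then there is $\tilde U=\tilde U^\circ\in H^1(\Box)$ with
\[
\|\Lambda(\tilde U-U)\|^2+\delta^2\|\partial_t\tilde U\|^2\lesssim\delta,\qquad\|\partial_t\tilde U\|_{L^1(I;L^2)}+\sup_t\|\Lambda^{1/2}\tilde U(t)\|\lesssim1 .
\]
\end{lemma}

\begin{proof}
The one-sided limits of $U$ at the points $\tau_i$ lie in $H^1(\Y)$. For a function $\mathbf 1_{t>\tau_i}U_i(y)$ with $U_i\in H^1$, we can take $\tilde U=\min\{1,(t-\tau_i)_+/\delta\}U_i$. Subtracting such functions, we may assume that $U\in W^{1,p}(I;L^2)$ and $U(-\frac12)=0$. Solve
\[
\partial_t\tilde U+\delta^{-1}\Lambda\tilde U=\delta^{-1}\Lambda U,\qquad\tilde U(-\tfrac12)=0 .
\]
Then $Z=\tilde U-U$ satisfies $\partial_tZ+\delta^{-1}\Lambda Z=-\partial_tU$, and $\partial_t\tilde U=-\delta^{-1}\Lambda Z$. Apply de Simon's theorem to $\tilde U$ with the conjugate exponent $p'$, and to $Z$ with exponent $p$. This gives
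\[
\|\Lambda\tilde U\|_{L^{p'}(I;L^2)}+\|\Lambda Z\|_{L^{p'}(I;L^2)}\lesssim1,\qquad\delta\|\partial_t\tilde U\|_{L^p(I;L^2)}=\|\Lambda Z\|_{L^p(I;L^2)}\lesssim\delta .
\]
By H\"older's inequality, $\delta^2\|\partial_t\tilde U\|^2=\|\Lambda Z\|^2\lesssim\delta$. Likewise $\|\Lambda^{1/2}\tilde U(t)\|^2=2\int_{-1/2}^t(\partial_t\tilde U,\Lambda\tilde U)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:move}]
\step1 Regularity of the slices. Define $q$ by $\frac1q+\frac1{q_*}=\frac12$. Let $t<t'$ lie in one layer. Take them so close that the flow maps between intermediate times, and their inverses, have Lipschitz constant at most $2$. Put
\[
\Phi=\Phi_{t,t'},\qquad A=(\nabla\Phi)^{-1},\qquad J=\det\nabla\Phi,\qquad\kappa=\int_t^{t'}\big(1+\|v\|_{W^{1,q}(\Y)}\big).
\]
Integrating along the flow gives
\begin{equation}\label{E:flow}
\|A-\Id\|_{L^q}+\|J-1\|_{L^q}\lesssim\kappa,\qquad\|u\circ\Phi-u\|_{L^{q_1}}\lesssim\kappa\|\nabla'u\|_{L^{q_2}}\quad\Big(\frac1{q_1}=\frac1q+\frac1{q_2}\Big).
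\end{equation}
Let $\eta=\varphi(t')\circ\Phi-\varphi(t)$, $b=d(t')-d(t)$ and $X=\sym(\nabla'\eta\,A\,|\,b)$. Then
\[
e(t')\circ\Phi=e(t)+X+Y,\qquad Y=H(t')\circ\Phi-H(t)+\sym\big(\nabla'\varphi(t)(A-\Id)\,|\,0\big).
\]
By (ii), \eqref{E:flow} and Lemma~\ref{L:mey}, $\|Y\|\lesssim\kappa$. Test \eqref{E:slice} at $t'$ with $(\eta\circ\Phi^{-1},b)$ and change variables. Then subtract \eqref{E:slice} at $t$, tested with $(\eta,b)$. With $\hat\LL=J\,\LL(t')\circ\Phi$, the result is
\[
\int_\Y\hat\LL X:X=-\int_\Y\big(\hat\LL Y+(\hat\LL-\LL(t))e(t)\big):X-\int_\Y\sigma(t):\sym\big(\nabla'\eta(A-\Id)\,|\,0\big).
\]
The right side is $O(\kappa)(\|\nabla'\eta\|+|b|)$. The left side controls $\|\nabla'\eta\|^2+|b|^2$, by \eqref{E:sk} applied to $\eta\circ\Phi^{-1}$. Hence
\[
\|\nabla'\eta\|+|b|\lesssim\kappa,\qquad\|Jf(t')\circ\Phi-f(t)\|\lesssim\kappa .
\]
Poincar\'e's inequality and \eqref{E:flow} with $(q_1,q_2)=(2,q_*)$ give $\|\varphi(t')-\varphi(t)\|\lesssim\kappa$. For $u\in H^1(\Y;\R^3)$, \eqref{E:flow} with $(q_1,q_2)=(q_*',2)$ gives
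\[
\int_\Y(f(t')-f(t))\cdot u=\int_\Y\big(Jf(t')\circ\Phi-f(t)\big)\cdot(u\circ\Phi)+\int_\Y f(t)\cdot(u\circ\Phi-u)=O(\kappa)\|u\|_{H^1}.
\]
By subdivision, these two bounds hold for all $t,t'$ in a layer. In view of (i), both $\varphi$ and $\Lambda^{-1}f$ satisfy the hypotheses of Lemma~\ref{L:smooth}.

\step2 Conclusion. Let $\tilde\varphi$ and $\Lambda^{-1}\tilde f$ be the approximations given by that lemma. Then $\mathcal R\lesssim\delta$, and
\[
\Big|\int_\Box f\cdot\partial_t\tilde\varphi\Big|\le\|f\|_{L^\infty(I;L^2)}\|\partial_t\tilde\varphi\|_{L^1(I;L^2)}\lesssim1 .
\]
The estimates follow from Lemma~\ref{L:crit} and \eqref{E:red}.

\step3 Smooth inclusions. Set
\[
w^2=|F|+|\nabla'F|^2,\qquad v=-w^{-2}\,\partial_tF\,\nabla'F .
\]
Then $|v|+|\nabla'v|\lesssim w^{-2}$. At a zero $(t_0,y_0)$ of $w$, the map $(F,\nabla'F)$ has an invertible differential. So there are finitely many zeros, and near each of them $|y-y_0|\lesssim|F|+|\nabla'F|\lesssim w$. Taylor's formula for $F$ then gives $|t-t_0|+|y-y_0|^2\lesssim w^2$.

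Let the heights $t_0$ be the endpoints of the layers. For $q>1$ we obtain $\|v(t)\|_{W^{1,q}}\lesssim\sum_i|t-\tau_i|^{-1+1/q}$, which implies (i). If $F=F(t,y_1)$, the same computation gives the exponent $-1+1/(2q)$. Along the flow, $\frac{\mathrm d}{\mathrm dt}F=w^{-2}|F|\,\partial_tF$. Hence, within a layer, the flow preserves each component of $\{F\ne0\}$. This gives (ii).
\end{proof}

\section{Proof of Theorems \ref{T:zero} and \ref{T:rough}}\label{S:zero}

Let $\bar\gamma=0$, and write $\chi=\iota(M+\sym\nabla'\varphi+t\nabla'^2\zeta)+\sym(g\otimes e_3)$. A prime on a matrix or a vector denotes its in-plane part. The condition $\sigma\perp\V^0$ means
\begin{equation}\label{E:plate}
\sigma e_3=0,\qquad\int_\Box\sigma'=0,\qquad\dv_y\int_I\sigma'\dd t=0,\qquad\dv_y\dv_y\int_It\sigma'\dd t=0 .
\end{equation}
Denote Fourier coefficients in $y$ by a hat, and put
\[
\Theta_k=\|\hat\chi(k)\|^2_{L^2(I)}+\|\hat\sigma(k)\|_{L^2(I)}^2,\qquad\omega(\gamma)^2=\sum_{k\in\mathbb Z^2}\min\{1,\gamma|k|\}^2\,\Theta_k .
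\]
Fix an even function $\phi\in C_c^\infty(\{|k|<2\};[0,1])$ with $\phi=1$ on $\{|k|\le1\}$. Let $X^\flat$ be the result of applying the multiplier $\phi(\gamma k)$ to $X$. With $\Gamma=\int_{-1/2}^tg$, set
\begin{equation}\label{E:P}
P_\gamma=\int_\Box\sigma':\nabla'(\Gamma')^\flat,\qquad P_0=\lim_{\gamma\to0}P_\gamma\quad\text{if the limit exists}.
\end{equation}

\begin{lemma}\label{L:zero}
For $\gamma\le1$ we have $\|e^\gamma-e\|^2+|a^\gamma(H)-a^0(H)-2\gamma P_\gamma|\lesssim\omega(\gamma)^2$. If
\begin{equation}\label{E:mod}
\|\chi_z-\chi\|+\|\sigma_z-\sigma\|\lesssim|z|^s\qquad(z\in\R^2)
\end{equation}
for some $s\in(0,1]$, then $\omega(\gamma)\lesssim\gamma^s$ and $\gamma|P_\gamma|\lesssim r_s(\gamma)$. If also $s>\frac12$, then $P_0$ exists and $|P_\gamma-P_0|\lesssim\gamma^{2s-1}$.
\end{lemma}

\begin{proof}
\step1 The strain. As in \cite[Section 3]{BBNPR}, use the Kirchhoff--Love displacement $\psi=(\varphi+t\nabla'\zeta,-\zeta/\gamma)+\gamma\Gamma^\flat$. It gives
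\[
\tilde\chi=\iota(M)+\sym\nabla_\gamma\psi=\chi+\sym\big((g^\flat-g)\otimes e_3\big)+\gamma\sym(\nabla'\Gamma^\flat|0).
\]
Thus $\|\tilde\chi-\chi\|\lesssim\omega(\gamma)$ and $\langle\sigma,\tilde\chi\rangle=\gamma P_\gamma$.

\step2 The stress. The field $\sigma^\flat$ also satisfies \eqref{E:plate}. Put
\[
b=-\int_{-1/2}^t\dv_y(\sigma')^\flat,\qquad n=-\int_{-1/2}^t\dv_yb,\qquad\tilde\sigma=\begin{pmatrix}(\sigma')^\flat&\gamma b\\\gamma b^\top&\gamma^2n\end{pmatrix}.
\]
By \eqref{E:plate}, $b(\pm\frac12)=0$. An integration by parts then gives $n(\frac12)=\int_It\,\partial_t\dv_yb\dd t=0$. So $\tilde\sigma e_3$ vanishes at $t=\pm\frac12$. By construction, the rows of $\tilde\sigma$ are divergence free with respect to $\nabla_\gamma$, and $\int_\Box\tilde\sigma'=0$. Hence $\tilde\sigma\perp\V^\gamma$, and $\rho_\gamma\le\|\tilde\sigma-\sigma\|\lesssim\omega(\gamma)$. The first claim now follows from \eqref{E:comp}.

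\step3 Summation. By Parseval's identity, \eqref{E:mod} gives $\sum_k\sin^2(\pi k\cdot z)\Theta_k\lesssim|z|^{2s}$. Averaging over $|z|\le\gamma$ gives $\omega(\gamma)\lesssim\gamma^s$. In particular, the sum of $\Theta_k$ over $2^j\le|k|<2^{j+1}$ is $O(2^{-2js})$. The $k$-th Fourier mode contributes $O(|k|\Theta_k)$ to $P_\gamma$, so
\[
|P_\gamma|\lesssim\sum_{1\le2^j\le2/\gamma}2^{j(1-2s)}\lesssim r_s(\gamma)/\gamma .
\]
For $s>\frac12$ the series converges absolutely, and its tail is $O(\gamma^{2s-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zero}]
(a) Lemma~\ref{L:shift} gives \eqref{E:mod}. Apply Lemma~\ref{L:zero} and \eqref{E:red}.

(b) The map $X\mapsto PXP$ preserves $\V^0$, $Q$ and $H$. By uniqueness it fixes $\chi$. So $g'=0$ and $P_\gamma=0$.

(c) By uniqueness, $\chi$ is independent of $y_2$. A field $X$ that is independent of $y_2$ lies in $\V^0$ exactly when $X_{22}$ is constant, $X_{12}$ is independent of $t$, and $X_{11}=u_0(y_1)+tu_1(y_1)$ with $\int u_1=0$. Averaging in $y_1$ over each strip preserves these conditions. By Jensen's inequality it does not increase $\|H+X\|_\LL$. Hence $\chi$ and $\sigma$ are step functions of $y_1$ with values in $L^2(I)$, and \eqref{E:mod} holds with $s=\frac12$. The kernel of the multiplier $\phi(\gamma k)$ is bounded in $L^1(\Y)$, so
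\[
|P_\gamma|\le\|\sigma\|_{L^\infty(\Y;L^2(I))}\|\nabla'\Gamma^\flat\|_{L^1(\Y;L^2(I))}\lesssim1 .
\]
Apply Lemma~\ref{L:zero} and \eqref{E:red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rough}]
(a) Let $K_\lambda X=\operatorname{diag}(1,1,\lambda)X\operatorname{diag}(1,1,\lambda)$. Replacing $\psi_3$ by $\lambda\psi_3$ shows that $\V^{\bar\gamma/\lambda}=K_\lambda\V^{\bar\gamma}$. Hence, for $\lambda=\bar\gamma/\gamma$, we have $K_\lambda\chi\in\V^\gamma$ and $K_\lambda^{-1}\sigma\perp\V^\gamma$. For $\lambda\in[\frac12,2]$, \eqref{E:comp} gives $\|e^\gamma-e\|\lesssim|\lambda-1|$. For other $\lambda$ the claimed bound is trivial.

Moreover, $\chi^\gamma=K_{1/\gamma}u$, where $u\in\V^1$ solves $\langle\LL(H+K_{1/\gamma}u),K_{1/\gamma}w\rangle=0$ for all $w\in\V^1$. This problem is posed on a fixed space, is coercive, and is polynomial in $1/\gamma$. Its solution is therefore analytic in $\gamma$.

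(b) Let $\theta=\frac12-\frac1{q_*}$. Bounded $BV$ functions satisfy $\|\LL_z-\LL\|_{L^{1/\theta}}\lesssim|z|^\theta$ and $\|H_z-H\|\lesssim|z|^{1/2}$, for both kinds of translation. Lemmas~\ref{L:mey} and~\ref{L:shift} give $\|\chi_z-\chi\|+\|\sigma_z-\sigma\|\lesssim|z|^\theta$. For $\bar\gamma=0$, Lemma~\ref{L:zero} yields $\Ss\lesssim\delta^\theta$. For $\bar\gamma=\infty$, extend $\varphi$ and $f$ periodically in $t$ and mollify them on the scale $\delta$. Since $f\in L^\infty(I;L^2)$, we get $\mathcal R\lesssim\delta^{2\theta}+\delta$, and Lemma~\ref{L:crit} yields $\Ss\lesssim\delta^\theta$. Conclude with \eqref{E:red}.
\end{proof}

\section{Proof of Theorem \ref{T:first} and Proposition \ref{P:iso}}\label{S:first}

\begin{proof}[Proof of Theorem \ref{T:first}]
Part (b) is contained in Lemmas~\ref{L:shift} and~\ref{L:zero}. We prove (a), for $\delta$ smaller than the length of every layer.

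\step1 Reduction to the interfaces. By \eqref{E:id}, $a^\gamma(H)-a^\infty(H)$ is the minimum of $2\langle\sigma,\tilde\chi\rangle+\|\tilde\chi-\chi\|_\LL^2$ over $\V^\gamma$. Write $\tilde\chi=\iota(M+M')+\sym(\nabla'\psi|\delta\partial_t\psi+d)$. By \eqref{E:pair},
\begin{equation}\label{E:min}
\gamma\big(a^\gamma(H)-a^\infty(H)\big)=\min_{\psi,M'}\Big(2\int_\Box f\cdot\partial_t\psi+\gamma\big\|\iota(M')+\sym(\nabla'(\psi-\varphi)|\delta\partial_t\psi)\big\|_\LL^2\Big).
\end{equation}
By \eqref{E:diff}, $(\varphi,f)$ is $C^s$ on each closed layer, with values in $H^1\times L^2$. On each layer let $(\tilde\varphi,\tilde f)$ be its piecewise affine interpolant, with mesh comparable to $\delta$ and with the one-sided limits as endpoint values. From now on, $t$-derivatives are taken layer by layer. Then
\[
\|\nabla'(\tilde\varphi-\varphi)\|+\delta\|\partial_t\tilde\varphi\|+\|\tilde f-f\|+\delta\|\partial_t\tilde f\|\lesssim\delta^s .
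\]
Write $\psi=\tilde\varphi+u$. So $u$ is $H^1$ on each layer, and its jumps are opposite to those of $\varphi$. Put
\[
X=\iota(M')+\sym\nabla_\gamma u,\qquad\xi=\gamma^{1/2}\|X\|,\qquad\ell(u)=\sum_{i=1}^m\Big[\int_\Y f\cdot u\Big]_{t=\tau_{i-1}^+}^{t=\tau_i^-}.
\]
Lemma~\ref{L:korn} gives $|\ell(u)|\lesssim\xi$. Integrating by parts as in Lemma~\ref{L:crit}, we get $\int f\cdot\partial_tu=\ell(u)+O(\delta^{s-1/2}\xi)$. The expression minimized in \eqref{E:min} is therefore
\[
2\int_\Box f\cdot\partial_t\tilde\varphi+\mathcal F_\gamma(u,M')+O\big(\delta^{s-1/2}(1+\xi)\big),\qquad\mathcal F_\gamma(u,M')=2\ell(u)+\gamma\|X\|_\LL^2 .
\]
We have $\mathcal F_\gamma\ge\alpha\xi^2-C\xi$. There is a competitor with $\xi\lesssim1$, obtained by cutting off the jumps over a distance $\delta$. So $\xi\lesssim1$ at the minimizers of both problems, and the error term can be dropped in the limit.

Since $s>\frac12$, the Riemann--Stieltjes integrals in the statement exist \cite{You}. As in Step 3 of the proof of Theorem~\ref{T:inf}, $\int f\cdot\partial_t\tilde\varphi$ differs from the corresponding Riemann--Stieltjes sums by $O(\delta^{2s-1})$, so it converges to $\sum_i\int_{I_i}(f,\mathrm d\varphi)$. It remains to show that $\min\mathcal F_\gamma\to\sum_i\mathcal J_i$.

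\step2 Upper bound. Let $u_i$ be admissible in \eqref{E:J}. On each half-cylinder, $u_i^\circ\in H^1$ by Poincar\'e's inequality, and $\partial_z\int_\Y u_i\in L^2$. Cutting off these two functions for large $|z|$ changes $\nabla u_i$ arbitrarily little in $L^2$. It does not change the traces at $z=0$. So we may assume that $u_i$ is constant far out on each side.

Since $f=f^\circ$, we may also add a constant to $u_i$. For large $\gamma$, the functions $u_i(\gamma(t-\tau_i),y)$ then join up to a competitor $u$, with $M'=0$. Now $\LL(\tau_i+\delta z)\to\LL(\tau_i^\pm)$ uniformly for bounded $z\gtrless0$. Hence $\mathcal F_\gamma(u,0)$ tends to the sum of the energies of the $u_i$ in \eqref{E:J}.

\step3 Lower bound. Let $(u,M')$ minimize $\mathcal F_\gamma$. By Lemma~\ref{L:korn}, $M'\to0$, and the gradients of $u(\tau_i+\delta z,y)$ are bounded in $L^2$ on the two stretched layers adjacent to $\tau_i$. Subtract a constant so that the traces at $z=0$ have mean zero; this is possible on both sides at once because the jump has mean zero. Along a subsequence these functions converge weakly in $H^1$ on bounded parts of $Z^\pm$, and their traces converge in $L^2$. The limits are admissible in \eqref{E:J}. Keep only the energy in the disjoint windows $|t-\tau_i|<n\delta$, use lower semicontinuity, and let $n\to\infty$. This gives $\liminf\min\mathcal F_\gamma\ge\sum_i\mathcal J_i$.
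\end{proof}

\begin{proof}[Proof of Proposition \ref{P:iso}]
Part (a) is Remark~\ref{R:ortho}. Let $e_G$, $\varphi_G$, $d_G$ and $\sigma_G$ be the fields of the slice problem with $\iota(G)$ in place of $H(t)+\iota(M)$. Since $\int_It\dd t=0$, we have $t\sigma_G\perp\V^\infty$. Thus $M=0$, $\varphi=t\varphi_G$ and $f=t\sigma_Ge_3$.

Apply Theorem~\ref{T:first}(a) with a single layer. The integral is a multiple of $\int_It\dd t$, so it vanishes. If $f\neq0$, the linear terms in $\mathcal J_0$ and $\mathcal J_1$ are nonzero, so $\mathcal J_0,\mathcal J_1<0$. This proves the expansion in (b). Now use \eqref{E:id} with $\tilde\chi=\sym(\nabla'\varphi|\delta\partial_t\varphi+d)$. Here $\langle\sigma,\tilde\chi\rangle=0$ and $\|\tilde\chi-\chi\|\lesssim\delta$. So $\|\tilde\chi-\chi^\gamma\|_\LL^2=c\delta+o(\delta)$, and $\|e^\gamma-e\|$ is of order $\delta^{1/2}$.

For the isotropic laminate, the fields depend only on $y_1$. We have $(e_G)_{22}=0$, and $(e_G)_{33}=(d_G)_3$ is constant. By equilibrium $(\sigma_G)_{11}$ is constant, and it equals $\int_\Y\sigma_G:e_G>0$. Hooke's law gives
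\[
(\lambda+2\mu)(\sigma_G)_{33}-\lambda(\sigma_G)_{11}=4\mu(\lambda+\mu)(d_G)_3 .
\]
If $f=0$, then $(\sigma_G)_{33}=0$, and so $\lambda/(\mu(\lambda+\mu))$ is constant.
\end{proof}

\section{Proof of Theorem \ref{T:opt}}\label{S:opt}

We first choose the limiting strain and stress, and then an elastic law that relates them. This device is familiar from counterexamples for elliptic systems \cite{Sou}. Let $G=e_1\otimes e_1$, $H_0=\iota(tG)$ and $K=[\frac14,\frac12]$.

\step1 Building blocks. For $j\ge0$ we define fields $\chi_j$, $\xi_j$ and $T_j$. If $\bar\gamma=\infty$, let
\begin{gather*}
u_j=\mathbf 1_K(t)\sin(2^{j+3}\pi t)\sin(2\pi y_1)e_2,\qquad\chi_j=\sym(\nabla'u_j|0),\qquad\xi_j=\sym(0|\partial_tu_j),\\
T_j=\mathbf 1_K(t)\big(\cos(2^{j+3}\pi t)-1\big)\sin(2\pi y_1)\sym(e_2\otimes e_3).
\end{gather*}
If $\bar\gamma=0$, fix a nonzero $\phi_0\in C_c^\infty((\frac14,\frac12))$ with $\int\phi_0=0$, and let
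\begin{gather*}
u_j=\phi_0(t)\sin(2^{j+1}\pi y_1)e_2,\qquad\chi_j=\sym(0|\partial_tu_j),\qquad\xi_j=\sym(\nabla'u_j|0),\\
T_j=\phi_0(t)\cos(2^{j+1}\pi y_1)\sym(e_1\otimes e_2).
\end{gather*}
In both cases $\chi_j\in\V^{\bar\gamma}$. Also $\chi_j+\delta\xi_j\in\V^\gamma$, with $\psi=u_j$ and $\psi=\gamma u_j$ respectively. Integration in $y_2$, together with $\int\sin(2\pi y_1)\dd y_1=0$ or $\int\phi_0=0$, shows that $T_j\perp\V^{\bar\gamma}$. By orthogonality of the trigonometric functions,
\begin{equation}\label{E:modes}
\langle T_i,\xi_j\rangle=\begin{cases}c_*2^j&i=j,\\0&i\ne j,\end{cases}\qquad\|\xi_j\|\lesssim2^j,
\end{equation}
with $c_*>0$. The fields $\chi_j$ and $T_j$ are uniformly bounded, have Lipschitz constant $O(2^j)$, and have mean zero in $y$. They vanish for $t\le\frac14$ and are pointwise orthogonal to $H_0$.

\step2 The elastic law. Let $\chi=\sum b_j\chi_j$ and $T=\sum c_jT_j$, where $\sum(|b_j|+|c_j|)$ is small. Put $e=H_0+\chi$ and $w=T-\chi$. For $t\ge\frac14$ we have $|e|\ge\frac14$. There we define
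\[
\LL=\Id+\frac{w\otimes e+e\otimes w}{|e|^2}-\frac{(w:e)\,e\otimes e}{|e|^4},
\]
and we let $\LL=\Id$ elsewhere. Then $\LL$ is symmetric and $\|\LL-\Id\|_{L^\infty}\le12\|w\|_{L^\infty}$. It is continuous, and it is $C^s$ if $\chi$ and $T$ are. Moreover $\LL e=H_0+T\perp\V^{\bar\gamma}$. So $\chi$ is the corrector of $H_0$ at $\bar\gamma$, and $\sigma=H_0+T$.

We claim that, for small $\delta$,
\begin{equation}\label{E:claim}
|a^\gamma(H_0)-a^{\bar\gamma}(H_0)|\gtrsim r_s(\delta),\qquad|\langle\sigma,\chi^\gamma\rangle|\gtrsim r_s(\delta),
\end{equation}
if the coefficients are chosen as follows. Let $\eta>0$ be small, and define $n$ by $2^n\le1/\delta<2^{n+1}$. Recall that lacunary series with coefficients $2^{-js}$, $0<s<1$, are $C^s$.

\emph{The case $s<\frac12$.} Take $b_j=0$ and $c_j=\eta2^{-js}$. By \eqref{E:id} with $\tilde\chi=0$, and since $\sigma^\gamma\perp\chi^\gamma$, both quantities in \eqref{E:claim} equal $\|\chi^\gamma\|_\LL^2$. Testing with $\chi_n+\delta\xi_n$ and using \eqref{E:modes}, we get
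\begin{equation}\label{E:low}
\|\chi^\gamma\|\gtrsim\rho_\gamma\gtrsim\delta2^nc_n\gtrsim c_n .
\end{equation}
Since $c_n\gtrsim\delta^s$, this gives \eqref{E:claim}.

\emph{The case $s=\frac12$.} Take $b_j=c_j=\eta2^{-j/2}$ and $\tilde\chi=\sum_{j\le n}b_j(\chi_j+\delta\xi_j)$. Then
\[
\|\tilde\chi-\chi\|\lesssim\delta^{1/2},\qquad\langle\sigma,\tilde\chi\rangle=c_*\eta^2(n+1)\delta .
\]
By Lemma~\ref{L:comp} and the bounds on $\Ss$ in Theorems~\ref{T:inf} and~\ref{T:zero}(a), $\rho_\gamma\lesssim\delta^{1/2}$. So the errors in \eqref{E:comp} are $O(\delta)$, and \eqref{E:claim} follows.

\emph{The case $s>\frac12$.} Take $b_0=c_0=\eta$ and all other coefficients zero, so that $\LL$ is Lipschitz. For $\tilde\chi=\eta(\chi_0+\delta\xi_0)$ we have $\|\tilde\chi-\chi\|\lesssim\delta$ and $\langle\sigma,\tilde\chi\rangle=c_*\eta^2\delta$. Also $\rho_\gamma\lesssim\delta$. For $\bar\gamma=0$ this follows from Theorem~\ref{T:zero}(a). For $\bar\gamma=\infty$ it follows by integrating by parts in \eqref{E:pair}, because $f=Te_3$ is Lipschitz and vanishes at $t=\pm\frac12$. The errors in \eqref{E:comp} are $O(\delta^2)$, and \eqref{E:claim} follows.

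\step3 The three effective quantities. The first inequality in \eqref{E:claim} is the assertion for $Q_\eff$.

For $B_\eff$, keep $\LL$ and take $B=\LL^{-1}T$. Since $T\perp\V^{\bar\gamma}$, we have $E^{\bar\gamma}B=B$. So $a^{\bar\gamma}(B,\iota(tG'))=\langle T,\iota(tG')\rangle=0$ for all $G'$, and $B^{\bar\gamma}_\eff=0$ by \eqref{E:Beff}. On the other hand,
\[
a^\gamma(H_0,B)=\langle H_0+\chi^\gamma,T\rangle=\langle\chi^\gamma,\sigma\rangle .
\]
By \eqref{E:Beff} and \eqref{E:claim}, $|B^\gamma_\eff|\gtrsim r_s(\delta)$.

For $R$, take $\LL=\Id$ and $B=T-\chi$. Then $E^\gamma\iota(tG')=\iota(tG')\perp B$, so $B^\gamma_\eff=0$ and $R^\gamma=a^\gamma(B)$ for all $\gamma\in[0,\infty]$. The datum $B$ has corrector $\chi$ and stress $T$ at $\bar\gamma$. Since $H_0\perp\V^\gamma$, the quantities $\rho_\gamma$ and $\langle\sigma,\tilde\chi\rangle$ are the same as in Step 2. That step gives $|R^\gamma-R^{\bar\gamma}|\gtrsim r_s(\delta)$. This proves (a).

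\step4 No rate for continuous laws. Choose $j_1<j_2<\dots$ with $\vartheta(2^{-j_k})\le8^{-k}$. Take $c_{j_k}=\eta2^{-k}$ and all other coefficients zero. At $\delta=2^{-j_k}$, \eqref{E:low} gives $|Q^\gamma_\eff(G)-Q^{\bar\gamma}_\eff(G)|=\|\chi^\gamma\|_\LL^2\gtrsim4^{-k}$. This proves (b).\qed

\appendix
\section{Proof of Lemmas \ref{L:korn}, \ref{L:mey} and \ref{L:shift}}\label{S:app}

\begin{proof}[Proof of Lemma \ref{L:korn}]
The fields $\iota(M)$ and $\sym\nabla_\gamma\psi$ are orthogonal in $L^2(J\times\Y)$, so we may assume $M=0$. The only infinitesimal rigid motions that are periodic in $y$ are translations. Korn's second inequality and compactness therefore give $\|\nabla u\|\le C\|\sym\nabla u\|$ on $(0,1)\times\Y$. By Poincar\'e's inequality in $y$ and the trace theorem, the right side also controls $\|u^\circ\|$ and $\sup_z\|\Lambda^{1/2}u^\circ(z)\|$. Substitute $z=\gamma t$, and cover $\gamma\bar J$ by unit subintervals that overlap at most twice.
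\end{proof}

\begin{proof}[Proof of Lemma \ref{L:mey}]
This is Meyers' argument \cite{Mey}. Let $\Pi$ be the orthogonal projection of $L^2(\Y;\R^{3\times3}_{\sym})$ onto the fields $\sym(\nabla'\eta|b)$. On nonzero frequencies it is a smooth Fourier multiplier of degree zero. So it is bounded on $L^q$ for $1<q<\infty$. By the Riesz--Thorin theorem, its norm tends to $1$ as $q\to2$. Choose $q_*>2$ such that $\|\Pi\|_{L^{q_*}\to L^{q_*}}(1-\alpha/\beta)<1$. The slice corrector is the fixed point of
\[
X\mapsto\Pi\big(X-\beta^{-1}\LL(t)(H(t)+\iota(M)+X)\big),
\]
and this map is a contraction in both $L^2$ and $L^{q_*}$. The gradient $\nabla'\varphi$ is obtained from the corrector by another multiplier of degree zero.

The projection onto $\V^0$ keeps the components $Xe_3$, and applies multipliers of degree zero to $\int_IX'\dd t$ and $\int_ItX'\dd t$. It is therefore bounded on $L^q(\Box)$, and the same argument applies.
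\end{proof}

\begin{proof}[Proof of Lemma \ref{L:shift}]
The translations preserve $\V^{\bar\gamma}$ and its orthogonal complement. So
\[
\sigma_z-\sigma=\LL_z(\chi_z-\chi)+\LL_z(H_z-H)+(\LL_z-\LL)e
\]
is orthogonal to $\chi_z-\chi$. Testing with $\chi_z-\chi$ bounds that field, and the identity then bounds $\sigma_z-\sigma$.
\end{proof}

\end{document}
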